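\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Prop}{\mathsf{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Complexes}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{A spectral tail bound for cumulant series of complex polynomials of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an even complex polynomial of bounded degree on the discrete cube. We prove that $\E e^f\ne0$, and that the cumulant series converges geometrically, once the operator norm of the Hessian of $f$ is below a constant independent of the dimension. Earlier general criteria bound sums of absolute values of the interactions, which can exceed this norm by a power of the dimension. The result extends to finite alphabets, and to polynomials without symmetry after a linear term is subtracted. Applications include Berry--Esseen and Cram\'er estimates, a zero-free region for the Potts model, and deterministic approximation of partition functions with multi-spin interactions and arbitrary external fields.
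\end{abstract}

\section{Introduction}

For a bounded complex random variable $W$, the \textit{cumulants} $\kappa_r(W)$ are the coefficients in the expansion
\[
 \log\E e^{zW}=\sum_{r\ge1}\frac{\kappa_r(W)}{r!}z^r
\]
near $z=0$. The series converges up to the nearest zero of $\E e^{zW}$. We ask when it can be used at $z=1$, for $W=f(X)$ and a vector $X$ with many independent components.

Second order estimates were given by Isaev and McKay~\cite{IM}. Tail bounds of every order were proved by Isaev, McKay and Zhang~\cite{IMZ} for real $f$, and by Isaev~\cite{Isaev} for complex~$f$. We quote the last result for the cube, identifying a function on $\{\pm1\}^n$ with its multilinear extension $\sum_{V\subseteq[n]}\hat f(V)\prod_{j\in V}x_j$.

\begin{thm}[Isaev \cite{Isaev}]\label{T:old}
Let $X$ be uniform on $\{\pm1\}^n$, let $f:\{\pm1\}^n\to\Complexes$, and put $S_k=\max_j\sum_{V\ni j,\,|V|=k}|\hat f(V)|$. If
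\[
 \sum_{k\ge t}e^{3\alpha k/2}2^t\binom{k-1}{t-1}S_k\le\alpha\le\frac1{100}\qquad(1\le t\le m),
\]
then $\E e^{f(X)}=(1+\delta)^n\exp\bigl(\sum_{r\le m}\kappa_r(f(X))/r!\bigr)$ with $|\delta|\le e^{(100\alpha)^{m+1}}-1$.
\end{thm}

This hypothesis adds up the absolute values of all interactions at a site, as do Barvinok's criteria for $\E e^f\neq0$ in \cite{Bar17,Bar24}. For real $f$, a much smaller quantity is known to guarantee high temperature behaviour, namely
\[
 \Hs(f)=\max_{x\in\{\pm1\}^n}\norm{\nabla^2f(x)},
\]
where $\norm\cdot$ is the operator norm. If $\Hs(f)$ is small, the measure proportional to $e^f$ satisfies a dimension-free Poincar\'e inequality. For quadratic $f$ see Bauerschmidt and Bodineau~\cite{BB} and Eldan, Koehler and Zeitouni~\cite{EKZ}. The general case is due to Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV}, building on~\cite{ABXY}. The two kinds of hypothesis are far apart. If $f$ is homogeneous of degree $d$ with random coefficients $\pm n^{-(d-1)/2}$, then typically $\Hs(f)=O(1)$, whereas $S_d$ has order $n^{(d-1)/2}$.

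Less is known about $\E e^f$ itself in this range. Bencs, Huang, Lee, Liu and Regts~\cite{BHLLR} found zero-free discs for mean-field spin glasses by averaging over Gaussian coefficients. Montanari and Ren~\cite{MR} showed that the free energy density of a sparse real Ising model is a local quantity under a spectral condition. We prove that the spectral condition gives the full cumulant expansion, for every fixed degree and every choice of complex coefficients.

\begin{thm}\label{T:main}
For every $d\ge2$ there is $C=C(d)$ with the following property. Let $X$ be uniform on $\{\pm1\}^n$. Let $f:\{\pm1\}^n\to\Complexes$ have degree at most $d$, and suppose that $f(-x)=f(x)$ and $\Hs(f)\le\alpha\le1/C$. Then $\E e^{f(X)}\ne0$ and, for every $m\ge1$,
\begin{equation}\label{eq:main}
 \E e^{f(X)}=(1+\delta)^n\exp\biggl(\sum_{r=1}^m\frac{\kappa_r(f(X))}{r!}\biggr),\qquad|\delta|\le(C\alpha)^{m+1}.
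\end{equation}
Moreover, with $\sigma^2=\E|f(X)-\E f(X)|^2$,
\begin{equation}\label{eq:cum}
 |\kappa_r(f(X))|\le C\,r!\,\sigma^2(C\alpha)^{r-2}\qquad(r\ge2).
\end{equation}
\end{thm}

The threshold has the right order, since the Curie--Weiss function $\frac1n\sum_{i<j}x_ix_j$ has $\Hs\le1$ and a phase transition at $z=1$. Some symmetry is also needed. For $f=(1+x_0/\sqrt n)(x_1+\dots+x_n)$ we have $\Hs(f)=1$ and
\[
 2\E e^{zf}=\cosh^n(z+z/\sqrt n)+\cosh^n(z-z/\sqrt n).
\]
At $z=n^{-1/4}\zeta$ the ratio of the two terms tends to $e^{2\zeta^2}$, so there is a zero of modulus $O(n^{-1/4})$. The cause is the large average field acting on $x_0$. Our next theorem shows that nothing else can go wrong. It subtracts the average fields, in the spirit of the expansions of Thouless, Anderson and Palmer~\cite{TAP} and Plefka~\cite{Plefka}. Below, $|\cdot|$ is the Euclidean norm, and neither $u\cdot v$ nor covariances involve complex conjugation.

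\begin{thm}\label{T:centred}
For every $d\ge2$ there is $C=C(d)$ with the following property. Let $X\in\{\pm1\}^n$ have independent components with arbitrary laws. Let $f:\{\pm1\}^n\to\Complexes$ have degree at most $d$ and $\Hs(f)\le\alpha$. Then there is a holomorphic function $b(z)\in\Complexes^n$ on the disc $|z|\le1/(C\alpha)$ such that
\[
 Z(z):=\E e^{zf(X)-b(z)\cdot X}\ne0,\qquad b(z)=\frac{\E\bigl[z\nabla f(X)\,e^{zf(X)-b(z)\cdot X}\bigr]}{Z(z)}.
\]
Under this normalised weight, $\norm{\Cov(z\nabla f(X),X)}\le\frac12$. Also $|b(z)-z\nabla f(0)|\le C\sqrt n$ and, for $r\ge2$, the coefficient of $z^r$ in $\log Z(z)$ has modulus at most $n(C\alpha)^r$.
\end{thm}

For larger alphabets we use second differences. A function on $[q]^n$ has \textit{degree at most $d$} if it is a sum of functions of at most $d$ variables. Let $x\triangleright_Vy$ be $x$ with its coordinates in $V$ replaced by those of $y$. Let $D^2f(x,y)$ be the matrix with zero diagonal and off-diagonal entries
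\[
 f(x)-f(x\triangleright_{\{i\}}y)-f(x\triangleright_{\{j\}}y)+f(x\triangleright_{\{i,j\}}y).
\]

\begin{thm}\label{T:alphabet}
For all $d,q\ge2$ there is $C=C(d,q)$ with the following property. Let $X$ be uniform on $[q]^n$ and let $f:[q]^n\to\Complexes$ have degree at most $d$. Suppose that $f$ is invariant under a subgroup of $\operatorname{Sym}(q)^n$ that is transitive on the values of each coordinate, and that $\norm{D^2f(x,y)}\le\alpha\le1/C$ for all $x,y$. Then $\E e^{f(X)}\ne0$, equation \eqref{eq:main} holds for every $m\ge1$, and $|\kappa_r(f(X))|\le r!\,n(C\alpha)^r$ for $r\ge2$.
\end{thm}

Theorem~\ref{T:old} has explicit constants, and in~\cite{Isaev} it covers arbitrary product spaces and unbounded degree. Our results do not contain it in those respects, and we do not know whether the dependence on $d$ and $q$ can be removed.

Section~\ref{S:app} gives applications, and the three theorems are proved in Section~\ref{S:proof}. Unless stated otherwise, $c$, $C$ and implicit constants are positive, depend only on $d$ and $q$, and may change from line to line.

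\section{Some applications}\label{S:app}

\subsection{Berry--Esseen and Cram\'er bounds}

Write $\Phi$ for the standard normal distribution function.

\begin{thm}\label{T:BE}
Let $X$ be uniform on $\{\pm1\}^n$ and let $f$ be real, even, non-constant and of degree at most $d$. Put $\sigma^2=\Var f(X)$, $\alpha=\Hs(f)$ and $W=(f(X)-\E f(X))/\sigma$. Then
\[
 \sup_x|\Pr(W\le x)-\Phi(x)|=O(\alpha/\sigma).
\]
If $\sigma\ge C\alpha$ then, uniformly for $0\le x\le c\sigma/\alpha$,
\[
 \Pr(W\ge x)=(1-\Phi(x))\exp\bigl(O((1+x^3)\alpha/\sigma)\bigr).
\]
\end{thm}

\begin{proof}
Both sides of \eqref{eq:cum} are homogeneous of degree $r$ in $f$, so it holds whatever the size of $\alpha$. Hence $|\kappa_r(W)|\le r!/M^{r-2}$ for $r\ge3$, with $M=c\sigma/\alpha$. For a standardised variable, this condition gives Kolmogorov distance $O(1/M)$ from $\Phi$. For large $M$ it also gives the tail ratio $\exp(O((1+x^3)/M))$ on $0\le x\le cM$. See \cite[Chapter~2]{SS} or \cite[Section~2]{DJS}.
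\end{proof}

For example, let $f$ be the quadratic form of a signed $D$-regular graph whose signed adjacency matrix has norm $O(\sqrt D)$. Then $\sigma/\alpha$ has order $\sqrt n$ for every $D$. The Berry--Esseen bound of~\cite{Isaev} gives $O(D^{3/2}/\sqrt n)$ in this case.

\subsection{Zeros of the Potts partition function}

\begin{thm}
For every $q\ge2$ there is $c>0$ such that
\[
 \sum_{x\in[q]^n}\exp\Bigl(\sum_{i<j\,:\,x_i=x_j}J_{ij}\Bigr)\ne0
\]
for every $n$ and every complex symmetric $J$ with zero diagonal and $\norm J\le c$.
\end{thm}

\begin{proof}
The exponent $f$ is invariant under a common permutation of the colours. We have $D^2f(x,y)_{ij}=J_{ij}\,v_i\cdot v_j$, where $v_i=e_{y_i}-e_{x_i}\in\Reals^q$. This matrix equals $U^T(J\otimes I_q)U$ for the map $Ue_i=e_i\otimes v_i$, so its norm is at most $2\norm J$. Apply Theorem~\ref{T:alphabet}.
\end{proof}

\subsection{Deterministic approximate counting}

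Truncating the Taylor series of a logarithm is the basis of Barvinok's interpolation method~\cite{Barbook}. The example in the introduction shows that external fields can destroy the zero-free disc it needs. Theorem~\ref{T:centred} avoids this difficulty. We count arithmetic operations and evaluations of $\exp$ and $\log$.

\begin{thm}
For every $d\ge 2$ there are $c>0$ and a deterministic algorithm that, given $\eps\in(0,1)$ and a real $f$ on $\{\pm1\}^n$ of degree at most $d$ with $\Hs(f)\le c$, computes $\sum_xe^{f(x)}$ within a factor $e^{\pm\eps}$ in $n^{O(\log(n/\eps))}$ operations. The linear part of $f$ is unrestricted.
\end{thm}

\begin{proof}
Drop the constant term and write $f=g+h\cdot x$ with $\nabla g(0)=0$. For $\theta\in\Reals^n$, apply Theorem~\ref{T:centred} to $g$ with $\E X_i=\tanh\theta_i$, taking $c$ so small that the disc has radius $2$. Let $b_\theta$, $Z_\theta$ and $B_\theta$ be the values of $b$, $Z$ and the covariance matrix at $z=1$. They are real, and $\norm{B_\theta}\le\frac14$ by the Schwarz lemma. Implicit differentiation gives $\partial b_\theta/\partial\theta=(I+B_\theta)^{-1}B_\theta$, so $\theta\mapsto h+b_\theta$ is a contraction with ratio $\frac13$. For every $\theta$,
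\[
 Z_\theta\prod_i2\cosh\theta_i=\sum_xe^{g(x)+(\theta-b_\theta)\cdot x}.
\]
The logarithm of the right side is within $\sqrt n\,|\theta-b_\theta-h|$ of $\log\sum_xe^{f(x)}$.

The Taylor polynomials of order $m$ in $z$ approximate $b_\theta$ and $\log Z_\theta$ within $O(n2^{-m})$. Their coefficients are found recursively from the equation for $b$ in $n^{O(m)}$ operations, by expanding into monomials of degree $O(m)$. It suffices to take $m=O(\log(n/\eps))$ and to run $O(\log(n/\eps))$ steps of the approximate contraction from $\theta=h$.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

We study the radius $\rho$ of the disc in Theorem~\ref{T:centred} when $\Hs(f)=1$. Concentration of measure gives $\rho\ge c/\sqrt n$, and we improve this repeatedly.

The main tool is a version of Eldan's stochastic localisation~\cite{Eldan} with a controlled noise, an idea also used in~\cite{EKZ}. For complex weights the usual process would carry the local fields into regions containing zeros. We keep the fields in a strip, and pay for this with a small random quadratic form added to $f$. Running the process in tilted directions shows that quadratic forms of norm $c\sqrt\rho$ can be tolerated. Running it in the real direction then replaces each spin by an average of $L$ independent spins, which divides the Hessian norm by $L$. This resembles Griffiths' representation of large spins~\cite{Griffiths}. The resulting gain $cL$ exceeds the loss $\sqrt L$ caused by the increase in dimension.

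\subsection{Centrings}

For a complex symmetric matrix $Q$, write $[Q]$ for the function $\frac12x^TQx$. Let $\F_n$ consist of all sums of a multilinear polynomial of degree at most $d$ and a quadratic form, in $n$ variables. For $F\in\F_n$, the entries of $\nabla F$ and $\nabla^2F$ are multilinear, so $\Hs(F)$ bounds the Hessian on all of $[-1,1]^n$. Constant and linear terms will only rescale $Z$ and shift $b$ below. We omit them from $\F_n$, so that $\Hs$ is a norm and $|\nabla F|\le\sqrt n\,\Hs(F)$ on the cube.

A \textit{reference measure} $\pi$ is a product of $n$ complex measures of total mass $1$ on a finite set $\varOmega\subset[-1,1]$. We write $\pi_p$ for the reference measure on $\{\pm1\}^n$ with mean $p\in\Complexes^n$. Given $\pi$, $F\in\F_n$ and $b\in\Complexes^n$, put
\[
 Z=\int e^{F-b\cdot x}\,d\pi,\qquad\av A=\frac1Z\int A\,e^{F-b\cdot x}\,d\pi.
\]
With covariances taken under $\av\cdot$, define
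\[
 \mu=\av x,\qquad V_{ij}=\Cov(x_i,x_j),\qquad B_{ij}=\Cov(\partial_iF,x_j).
\]
When $F$ is presented as $f+[Q]$, we also use $B'_{ij}=\Cov(\partial_if,x_j)$, so that $B=B'+QV$. Let $\mu^0$ and $V^0$ be the mean and the diagonal covariance matrix of $\pi$, and put
\[
 \Delta=\norm{\mu-\mu^0}_\infty+\norm{V-V^0},\qquad\Gamma=\sup_A\Bigl|\av A-\int A\,d\pi\Bigr|.
\]
The supremum is over multilinear $A$ of degree at most $d$ with $|A|\le1$ on $[-1,1]^n$.

We call $b$ a \textit{centring} of $(\pi,F)$ if
\[
 Z\ne0,\qquad b=\av{\nabla F},\qquad\norm B<1.
\]
It is \textit{good} if $\norm B\le\frac12$, $\Delta\le1$ and $\Gamma\le1$.

The Jacobian of $b-\av{\nabla F}$ with respect to $b$ is $I+B$. By the implicit function theorem, a centring extends uniquely and holomorphically to nearby $(\pi,F)$. Hence continuation of a centring along a compact path is unique, and survives small perturbations of the path, with continuous dependence. For $F=0$ the only centring is $b=0$.

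We also need a compactness property. For fixed $n$ and $\varOmega$, consider a set of centred triples $(\pi,F,b)$ on which $\pi$, $F$ and the functional $\av\cdot$ are bounded, and $\norm B\le\frac12$. Then
\begin{equation}\label{eq:compact}
 \text{this set is relatively compact in the set of all centred triples,}
\end{equation}
because $b=\av{\nabla F}$ and $1/Z=\av{e^{b\cdot x-F}}$ are bounded on it.

To pass from real to complex data we use the growth of polynomials. Let $P$ be a polynomial of degree at most $k$ with values in a normed space, and let $\norm P\le1$ on a real symmetric convex body $\mathcal K$. For $R\ge1$,
\begin{equation}\label{eq:growth}
 \norm{P(u+iv)}\le(5R)^{2k}\qquad(u,v\in R\mathcal K).
\end{equation}
Indeed, $\norm{P(su+tv)}\le1$ for real $|s|,|t|\le1/(2R)$. Now apply, in each of $s$ and $t$, Bernstein's bound $|g(\zeta)|\le(2|\zeta|+1)^k\max_{[-1,1]}|g|$ for polynomials $g$ of degree at most $k$. One consequence is that
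\begin{equation}\label{eq:obs}
 |\av A|\le C\max_{[-1,1]^n}|A|
\end{equation}
for any good centring of $(\pi_p,F)$ with $\norm p_\infty\le3$ and any multilinear $A$ of degree at most $d$.

\begin{lemma}\label{L:extra}
Let $R\ge1$, $\eps\in(0,1]$, $\rho_1>0$ and $\rho_2\ge0$. Let $\pi^\lambda$, $\lambda\in\Complexes^n$, be reference measures whose $i$th factor is an affine function of $\lambda_i$. Suppose that, for all real $f\in\F_n$ with $\Hs(f)\le1$, all real symmetric $K$ with $\norm K\le1$ and all $\lambda\in[-1,1]^n$, the pair $(\pi^\lambda,zf+[wK])$ has a centring that is holomorphic on $|z|\le\rho_1$, $|w|\le\rho_2$.

Then $(\pi^\lambda,f+[Q])$ has a centring that is holomorphic in the complex data on
\[
 \Hs(f)\le c\rho_1,\qquad\norm Q\le c\rho_2,\qquad\norm\lambda_\infty\le R,
\]
where $c=c(d,R,\eps)$. On this set, each of $\norm B$, $\norm{B'}$, $\Delta$, $\Gamma$ is at most $\eps$ times its supremum over the original data.
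\end{lemma}

\begin{proof}
Expand in powers of $z$ and $w$. For a fixed polynomial $A$, the coefficient of $z^rw^s$ in $\av A$ is a polynomial in $(f,K,\lambda)$, homogeneous of degree $r$ in $f$ and $s$ in $K$. We claim that its degree in $\lambda$ is at most $dk+\deg A$, where $k=r+s$. Integration against $\pi^\lambda$ does not increase the total degree in $(x,\lambda)$. If the claim holds below order $k$, then the terms of order $j\le k$ in $b=\av{\nabla F}$ have degree at most $dj-1$. Those of $F-b\cdot x$ then have total degree at most $dj$, which gives the claim at order $k$.

Let $G$ be one of $B$, $B'$, $\mu-\mu^0$, $V-V^0$, or $\av A-\int A\,d\pi^\lambda$ with $A$ as in the definition of $\Gamma$. Let $M$ be the supremum of its norm over the original data. The series of $G$ has no constant term, and its coefficients of order $k\ge1$ have total degree $O(k)$. By Cauchy's inequality and \eqref{eq:growth}, its coefficient of $z^rw^s$ has norm at most
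\[
 M\,C(d,R)^{r+s}\rho_1^{-r}\rho_2^{-s}
\]
for complex $f,K$ of norm at most $1$ and $\norm\lambda_\infty\le R$. If $\rho_2=0$, only $s=0$ is used. Summing the series gives the stated bounds for small $c$.

It remains to see that these sums come from a centring. Any function $A$ on $\varOmega^n$ is a polynomial, and $\av A$ is continuous on the compact set of original data. The same estimate therefore applies to $\av A$, with a prefactor depending on $A$, $n$ and $\varOmega$ but with the same exponential rate. So the series define a holomorphic functional $\av\cdot$ on the complex set. Put $b=\av{\nabla F}$. The identity $Z\av A=\int Ae^{F-b\cdot x}d\pi^\lambda$ holds near $F=0$, hence everywhere. Taking $A=e^{b\cdot x-F}$ shows that $Z\ne0$.
\end{proof}

Let $\Prop(n,\rho)$ be the following statement.
\begin{quote}
For every real $F\in\F_n$ with $\Hs(F)\le1$ and every $p\in[-1,1]^n$, the pair $(\pi_p,zF)$ has a good centring that is holomorphic on $|z|\le\rho$.
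\end{quote}
Our aim is to prove it with $\rho$ independent of $n$.

\subsection{Estimates from real probability}

We use the exponential Efron--Stein inequality \cite[Theorem~2]{BLM}. Let $Y$ be a real function of independent variables $X_1,\dots,X_n$. Let $Y^{(i)}$ be its value after $X_i$ is resampled, and put $V_+=\sum_i\E[(Y-Y^{(i)})_+^2\mid X]$. For $s,t>0$ with $st<1$,
\begin{equation}\label{eq:ES}
 \log\E e^{s(Y-\E Y)}\le\frac{st}{1-st}\log\E e^{sV_+/t}.
\end{equation}
For a multilinear $g$ on $\{\pm1\}^n$ we have $V_+\le4|\nabla g|^2$. Letting $t\to0$ shows that $g(X)$ is subgaussian with parameter $O(\max|\nabla g|)$.

\begin{lemma}\label{L:start}
$\Prop(n,c/\sqrt n)$ holds for every $n$.
\end{lemma}

\begin{proof}
Let $\eps$ be a small constant, $|z|\le\eps^2/\sqrt n$ and $|b|\le\eps$. On $\{\pm1\}^n$ the function $F$ differs by a constant from its multilinear part $F_0$, and $\Hs(F_0)\le2$. The real and imaginary parts of $zF_0-b\cdot x$ are thus subgaussian under $\pi_p$, with parameter $O(\eps)$. Hence $Z\ne0$, and the density of $\av\cdot$ is $1+O(\eps)$ in $L^2(\pi_p)$.

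For a unit vector $a$, the functions $a\cdot x$ and $a\cdot\nabla F$ have gradients of norm at most $1$, so their centred fourth moments are $O(1)$. By H\"older's inequality, $\Delta$, $\Gamma$ and $\norm B$ are $O(\eps)$. Also $|\av{z\nabla F}|\le2\eps^2$. So $b\mapsto\av{z\nabla F}$, whose Jacobian is $-B$, is a contraction of the ball $|b|\le\eps$. Its fixed point is the required centring.
\end{proof}

The second input is the spectral gap bound of~\cite{AJKPV}, in the following form. There is an absolute constant $a_0>0$ such that, if $G$ is real and multilinear with $\Hs(G)\le a_0$, then the probability measure on $\{\pm1\}^n$ proportional to $e^G$ satisfies
\begin{equation}\label{eq:PI}
 \Var g\le2\E|\nabla g|^2\qquad\text{for all real multilinear }g.
\end{equation}

\begin{lemma}\label{L:small}
Suppose that $\Prop(n,\rho)$ holds and $\rho$ is small enough in terms of $d$. Then $(\pi_p,F)$ has a good centring that is holomorphic in the complex data on $\Hs(F)\le c\rho$, $\norm p_\infty\le3$, and that satisfies $\Delta+\norm B\le\rho^{3/4}$.
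\end{lemma}

\begin{proof}
Take $F$ and $p$ as in $\Prop(n,\rho)$. We first show that $\Delta+\norm B=O(\rho)$ for real $z\in[-\rho,\rho]$. By continuity we may assume $p_i=\tanh\theta_i$ with $\theta_i\in\Reals$. By uniqueness of continuation $b$ is real, so $\av\cdot$ is a probability measure satisfying \eqref{eq:PI}. For real unit vectors $a$, this gives $\Var(a\cdot x)\le2$ and $\Var(za\cdot\nabla F)\le2\rho^2$. Hence $\norm B\le2\rho$.

The conditional mean of $x_i$ given the other coordinates is $\tau_i=\tanh(\theta_i+\ell_i)$, where $\ell_i=z\partial_iF_0-b_i$ and $F_0$ is the multilinear part of $F$. Since $b_i=\av{z\partial_iF}$ and $|\partial_iF-\partial_iF_0|\le1$, we have $\av{\ell_i^2}=O(\rho^2)$. Therefore $\mu_i=\av{\tau_i}=p_i+O(\rho)$ and $\av{\tau_i^2}=p_i^2+O(\rho)$. Conditioning also gives
\[
 V_{ij}=\delta_{ij}\av{1-\tau_i^2}+\Cov(\tau_i,x_j).
\]
Put $M=z\nabla^2F_0(x)$. At $x\in\{\pm1\}^n$, the $j$th derivative of the multilinear extension of $\tau_i$ is $(1-\tau_i^2)M_{ij}+O(M_{ij}^2)$. The matrix $(M_{ij}^2)$ has row and column sums $O(\rho^2)$. So the Jacobian of $\tau$ has norm $O(\rho)$, and \eqref{eq:PI} gives $\norm{\Cov(\tau,x)}=O(\rho)$. This proves the real estimate.

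The functions $B$, $\mu-\mu^0$ and $V-V^0$ are holomorphic with norm at most $1$ on $|z|\le\rho$, and are $O(\rho)$ on the real diameter. In either half-disc, the harmonic measure of the diameter from a point with $|z|\le\rho/6$ is at least $1-\frac4\pi\arctan\frac16>\frac34$. By the two-constants theorem, the three functions are $O(\rho^{3/4})$ on $|z|\le\rho/6$. Now apply Lemma~\ref{L:extra} with $\lambda=p$, $R=3$ and $\rho_2=0$.
\end{proof}

\subsection{A localisation flow}

Let $\nu$ be a product probability measure on $\varOmega^n$ and let $f\in\F_n$. Let $\omega\in\Complexes$ have modulus $1$, and let $K$ be real symmetric with $\norm K\le1$. Put $\gamma=0$ if $(\omega,K)=(1,0)$, and $\gamma=1$ otherwise. Consider the pairs
\[
 d\pi_{t,\theta}\propto\exp\bigl(\tfrac12\omega^2t|x|^2+\omega\,\theta\cdot x\bigr)\,d\nu,\qquad F_{t,Q}=f+[Q+\omega^2tK].
\]

\begin{lemma}\label{L:flow}
For every $\Lambda\ge1$ there is $\eta=\eta(\Lambda)>0$ with the following property. Let $0<T\le\Lambda$ and $\beta,\delta,\xi>0$, and assume:
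\begin{itemize}
\item[(a)] for $0\le t\le T$ and $\norm{\Im\theta}_\infty\le1/\Lambda$, each factor of $\pi_{t,\theta}$ is well defined and has total variation at most $\Lambda$;
\item[(b)] at $t=0$ there is a holomorphic family of centrings on $\norm Q\le\xi$, $\norm{\Im\theta}_\infty\le1/\Lambda$, on which $\av\cdot$ is bounded, $\norm{B'}\le\beta$ and $\Delta\le\delta$;
\item[(c)] $\eps:=\beta+\delta+\xi+\gamma T\le\eta$ and $T(\beta+\gamma T)\le\eta\xi$.
\end{itemize}
Then the centring at $Q=0$, $\theta=0$ continues along $0\le t\le T$. It satisfies $\norm{B'}\le\beta/\eta$ and $\Delta+\norm B\le\eps/\eta$, and its functional $\av\cdot$ lies in the closed convex hull of the functionals in \textup{(b)}.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $\Lambda$.

\smallskip\noindent\textit{The differential equations.}
Consider a continuous family of centrings near a point $(t,Q,\theta)$. Put $h=\omega\theta-b$ and $\Sigma_0=\omega^2(I+K)$. Then $\av\cdot$ is the normalised integral against
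\[
 \exp\bigl(f+[Q+t\Sigma_0]+h\cdot x\bigr)\,d\nu.
\]
The map $h\mapsto\omega\theta=h+\av{\nabla f}+(Q+\omega^2tK)\mu$ has invertible Jacobian $I+B$, so $(t,Q,h)$ are also local coordinates. For a fixed complex symmetric matrix $\Sigma$, define in these coordinates
\[
 \calL=\partial_t+\partial_{\Sigma-\Sigma_0}-\frac12\sum_{i,j}\Sigma_{ij}\partial_{h_i}\partial_{h_j}-(\Sigma\mu)\cdot\nabla_h,
\]
where $\partial_M$ is the derivative with respect to $Q$ in direction $M$. The sum of the first three terms annihilates the unnormalised integral of any fixed function. The quotient rule therefore gives $\calL\av A=0$. Applying the product rule to covariances, we obtain
\begin{equation}\label{eq:PDE}
 \calL\av A=0,\qquad\calL V=V\Sigma V,\qquad\calL B'=B'\Sigma V.
\end{equation}
The reason for centring is the cancellation
\[
 \calL(\omega\theta)=-\Sigma\mu+(\omega^2K+\Sigma-\Sigma_0)\mu=-\omega^2\mu.
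\]
At the given point choose $\Sigma=(I+B)^{-1}\Sigma_0(I+B^T)^{-1}$. By the chain rule, in the coordinates $(t,Q,\theta)$ we have
\begin{equation}\label{eq:L}
 \calL=\partial_t+\partial_{\Sigma-\Sigma_0}-\frac12\sum_{i,j}(I+K)_{ij}\partial_{\theta_i}\partial_{\theta_j}-\omega\,\mu\cdot\nabla_\theta.
\end{equation}
Thus \eqref{eq:PDE} holds at every point, with $\calL$ given by \eqref{eq:L} and $\Sigma$ depending on the point. The second order coefficients are now real and constant. If $\norm B\le\frac12$, then $\norm{\Sigma-\Sigma_0}\le12\norm B$.

The functions $\mu^0_i$ and $V^0_{ii}$ depend only on $(t,\theta_i)$. By (a), they and their first two $\theta_i$-derivatives are $O(1)$. They satisfy \eqref{eq:PDE} for the system with $f=0$, $Q=0$ and $K=0$, in which $\Sigma=\omega^2I$. Comparing the two operators, we find that
\begin{equation}\label{eq:compare}
 \norm{\calL(\mu-\mu^0)}_\infty+\norm{\calL(V-V^0)}=O(\gamma+\Delta+\norm B)
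\end{equation}
whenever $\Delta\le1$ and $\norm B\le\frac12$.

\smallskip\noindent\textit{A priori bounds.}
Let $C_0$ be a large constant. A further constant $C_1\ge2$ will be chosen after $C_0$, and $\eta$ after both. Define $k(t)$ and $w(t)$ by
\begin{align*}
 -k'&=C_0(k+C_1\beta+\gamma T),&k(0)&=\xi,\\
 -w'&=C_0(w+\gamma)+C_1\eps,&w(0)&=1/\Lambda.
\end{align*}
By (c), both are positive on $[0,T]$ when $\eta$ is small. Let
\[
 \mathcal D=\{(t,Q,\theta):0\le t\le T,\ \norm Q<k(t),\ \norm{\Im\theta}_\infty<w(t)\}.
\]
Suppose that the family in (b) extends continuously to $\mathcal D\cap\{t\le\tau\}$, with
\begin{equation}\label{eq:boot}
 \norm{B'}\le C_1\beta,\qquad\Delta\le C_1\eps.
\end{equation}
For small $\eta$ this gives $\Delta\le1$, hence $\norm V=O(1)$, and
\begin{equation}\label{eq:B}
 \norm B\le\norm{B'}+(\norm Q+\gamma T)\norm V\le\tfrac12.
\end{equation}
From any point of this set, run the diffusion
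\[
 dt=-ds,\qquad dQ=-(\Sigma-\Sigma_0)\,ds,\qquad d\theta=(I+K)^{1/2}\,dW_s+\omega\mu\,ds,
\]
where $W$ is a standard Brownian motion in $\Reals^n$. Its coefficients are bounded and locally Lipschitz. Neither $Q$ nor $\Im\theta$ receives any noise, and their speeds satisfy
\[
 \norm{\Sigma-\Sigma_0}\le C_0(\norm Q+C_1\beta+\gamma T),\qquad|\Im(\omega\mu_i)|\le C_0(|\Im\theta_i|+\gamma)+C_1\eps.
\]
For $\gamma=0$, the second bound uses that $\mu^0_i$ is real when $\theta_i$ is real. By comparison with the equations for $k$ and $w$, the process stays in $\mathcal D$ until $t=0$.

For each of the bounded functions $G$ in \eqref{eq:PDE} and \eqref{eq:compare}, It\^o's formula now gives
\[
 G(\text{start})=\E\Bigl[G(\text{end})+\int\calL G\,ds\Bigr].
\]
With $G=\av A$, this proves the assertion about the convex hull. With $G=B'$, we take suprema over time slices and apply Gronwall's inequality, obtaining $\norm{B'}=O(\beta)$. Then $\norm B=O(\eps)$ by \eqref{eq:B}, and a second use of Gronwall's inequality with \eqref{eq:compare} gives $\Delta=O(\eps)$. These implicit constants do not depend on $C_1$. We choose $C_1$ so large that \eqref{eq:boot} holds with $C_1/2$ in place of $C_1$.

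\smallskip\noindent\textit{Continuation.}
Let $t^*$ be the supremum of those $\tau\le T$ for which such an extension exists; $\tau=0$ qualifies. On all these extensions $\av\cdot$ is uniformly bounded and $\norm B\le\frac12$, so \eqref{eq:compact} applies. By (a), the map $t\mapsto(\pi_{t,\theta},F_{t,Q})$ is continuous uniformly on $\mathcal D$. Hence every one of these centrings can be continued in $t$, with $Q$ and $\theta$ fixed, for a time independent of the point. The spare factor $2$ keeps \eqref{eq:boot} valid if this time is short. The slices of $\mathcal D$ decrease with $t$, so the family extends beyond $t^*$ if $t^*<T$, and to $t=T$ otherwise. Thus it extends to all of $\mathcal D$.
\end{proof}

\subsection{Improving the radius}

We first show that quadratic terms may be much larger than $\rho$.

\begin{lemma}\label{L:quad}
Suppose that $\Prop(n,\rho)$ holds and $\rho$ is small enough in terms of $d$. Then $(\pi_p,f+[Q])$ has a good centring that is holomorphic in the complex data on
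\[
 \Hs(f)\le c\rho,\qquad\norm Q\le c\rho^{1/2},\qquad\norm p_\infty\le1,
\]
and that satisfies $\norm{B'}\le\rho^{3/4}$ and $\Delta\le\rho^{1/2}$.
\end{lemma}

\begin{proof}
Let $c_0$ be the constant in Lemma~\ref{L:small}. Take real $f$ and $K$ with $\Hs(f)\le1$ and $\norm K\le1$, and take $p\in[-\frac1{20},\frac1{20}]^n$ and $|z|\le c_0\rho/2$. We apply Lemma~\ref{L:flow} to $zf$, with $\nu=\pi_p$, $\Lambda=10$ and any $\omega=e^{i\phi}$ with $|\phi|\le\pi/4$.

Since $|x|^2$ is constant on the cube, $\pi_{t,\theta}=\pi_{p'}$ with $p'_i=\tanh(\operatorname{artanh}p_i+\omega\theta_i)$. The line $\omega\Reals$ is at distance at least $\pi/(2\sqrt2)$ from the poles of $\tanh$. For $|\Im\theta_i|\le\frac1{10}$, the argument above is thus at distance more than $0.9$ from them, which gives $|p'_i|\le3$. So (a) holds. Lemma~\ref{L:small} gives (b) with
\[
 \xi=c_0\rho/2,\qquad\delta=\rho^{3/4},\qquad\beta=2\rho^{3/4},
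\]
since $B'=B-QV$. Condition (c) holds for $T=c'\rho^{1/2}$ if $c'$ and $\rho$ are small.

The centring of $(\pi_p,zf)$ therefore continues to $(\pi_p,zf+[\omega^2tK])$ for $0\le t\le T$. It has $\norm{B'}=O(\rho^{3/4})$ and $\Delta+\norm B=O(\rho^{1/2})$. By \eqref{eq:obs} and the convex hull property, $\Gamma=O(1)$.

The same holds for $-K$, and every $w$ with $|w|\le T$ has the form $\pm\omega^2t$. So the centring of $(\pi_p,zf+[wK])$ continues along every radius of the disc $|w|\le T$. By stability of continuation, the result is continuous, hence holomorphic, in $(z,w)$. Finally apply Lemma~\ref{L:extra} with $\lambda=20p$ and $R=20$.
\end{proof}

\begin{lemma}\label{L:split}
There is $c_1=c_1(d)>0$ such that, for every integer $L\ge2$, there is $\rho_0=\rho_0(d,L)>0$ with
\[
 \Prop(Ln,\rho)\ \Longrightarrow\ \Prop(n,c_1L\rho)\qquad\text{for all $n$ and all $\rho\le\rho_0$}.
\]
\end{lemma}

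\begin{proof}
Fix $p\in[-1,1]^n$. Let $\varOmega=\{u_0,\dots,u_L\}$ with $u_j=-1+2j/L$, and let $\upsilon$ be the uniform measure on $\varOmega$. Let $\pi^\lambda$ have $i$th factor
\[
 \frac{1+\lambda_i}4\,\pi_{p_i}+\frac{3-\lambda_i}4\,\upsilon.
\]
Then $\pi^\lambda=\pi_p$ at $\lambda=(3,\dots,3)$. Fix $\lambda\in[-1,1]^n$ for now. Each factor is then a probability measure with all weights at least $1/(2L+2)$.

Put $T=\Lambda=L^3$ and $d\nu\propto e^{-T|x|^2/2}d\pi^\lambda$. The weights $a_0,\dots,a_L$ of any factor of $\nu$ satisfy
\[
 \frac{a_j^2}{a_{j-1}a_{j+1}}\ge\frac{e^{4L}}{(2L+2)^2}>4.
\]
By Hutchinson's theorem~\cite{Hutchinson}, a polynomial $\sum_ja_jy^j$ with positive coefficients and $a_j^2\ge4a_{j-1}a_{j+1}$ has only real, negative zeros. Thus each factor of $\nu$ is the law of an average of $L$ independent $\pm1$ variables.

We use the flow with $\omega=1$ and $K=0$, so that $\gamma=0$ and $\pi_{T,0}=\pi^\lambda$. Let $S:\Complexes^{Ln}\to\Complexes^n$ take the averages of consecutive blocks of length $L$; then $\norm S^2=1/L$. The measure $\pi_{0,\theta}$ is the image under $S$ of a measure $\pi_{\tilde p}$ on $\{\pm1\}^{Ln}$. Here $\tilde p_{ik}=\tanh(\phi_{ik}+\theta_i/L)$ for some real $\phi_{ik}$, so $\norm{\tilde p}_\infty\le1$ when $\norm{\Im\theta}_\infty\le1/\Lambda$.

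For $F\in\F_n$, the function $\tilde F=F\circ S$ lies in $\F_{Ln}$ and has $\Hs(\tilde F)\le\Hs(F)/L$. A centring of $(\pi_{\tilde p},\tilde F)$ has the form $\tilde b=S^Tb$ with $b=\av{\nabla F\circ S}$. Since $\tilde b\cdot y=b\cdot Sy$, this $b$ is a centring of $(\pi_{0,\theta},F)$, and
\[
 \mu=S\tilde\mu,\qquad V=S\tilde VS^T,\qquad B=LS\tilde BS^T,\qquad B'=LS\tilde B'S^T.
\]
In particular, none of $\Delta$, $\norm B$, $\norm{B'}$ increases in passing from $\tilde F$ to $F$.

Now let $f$ be real with $\Hs(f)\le1$, and let $|z|\le cL\rho$, with $c$ from Lemma~\ref{L:quad}. That lemma, in dimension $Ln$, gives hypothesis (b) of Lemma~\ref{L:flow} for $zf$, with
\[
 \xi=c\rho^{1/2},\qquad\beta=\rho^{3/4},\qquad\delta=\rho^{1/2}.
\]
Hypothesis (a) holds because each factor of $\pi_{t,\theta}$ has total variation at most $1/\cos(1/\Lambda)$. Since $\beta/\xi\to0$ as $\rho\to0$, hypothesis (c) holds for $\rho\le\rho_0(d,L)$.

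We obtain a centring of $(\pi^\lambda,zf)$, holomorphic on $|z|\le cL\rho$. After decreasing $\rho_0$, it has $\Delta+\norm B\le\frac12$. Applying \eqref{eq:obs} to $A\circ S$ and using the convex hull property, we also get $\Gamma\le C(d)$. These bounds do not depend on $L$, and they hold for all $\lambda\in[-1,1]^n$. Lemma~\ref{L:extra} with $R=3$ and $\rho_2=0$ now gives a good centring at $\lambda=(3,\dots,3)$ on the disc $|z|\le c_1L\rho$.
\end{proof}

\begin{thm}\label{T:centring}
There is $\rho_*=\rho_*(d)>0$ such that, for every $n$, the pair $(\pi_p,F)$ has a good centring that is holomorphic in the complex data on $\Hs(F)\le\rho_*$, $\norm p_\infty\le1$.
\end{thm}

\begin{proof}
Fix $L\ge2$ with $c_1L\ge2\sqrt L$, and put $\rho_j=\rho_0(2\sqrt L)^{-j}$. For large $j$ we have $\rho_j\le c/\sqrt{L^jn}$, so $\Prop(L^jn,\rho_j)$ holds by Lemma~\ref{L:start}. By Lemma~\ref{L:split}, $\Prop(L^jn,\rho_j)$ implies $\Prop(L^{j-1}n,\rho_{j-1})$. Descending to $j=0$ gives $\Prop(n,\rho_0)$. Lemma~\ref{L:extra} completes the proof.
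\end{proof}

\subsection{From centrings to cumulants}

We use the Borel--Carath\'eodory inequality. If $\psi$ is holomorphic on $|z|\le R$, with $\psi(0)=0$ and $\Re\psi\le M$, then its $r$th Taylor coefficient has modulus at most $2MR^{-r}$.

\begin{proof}[Proof of Theorem~\ref{T:centred}]
The linear part of $f$ only shifts $b$ by $z\nabla f(0)$, and the constant term only adds $zf(0)$ to $\log Z$. So assume $f\in\F_n$, and let $b(z)$ be the centring of $zf$ from Theorem~\ref{T:centring}, for $|z|\le\rho_*/\alpha$. Applying \eqref{eq:obs} to $za\cdot\nabla f$ for unit vectors $a$ gives $|b(z)|=O(\sqrt n)$. Hence $|zf(X)-b(z)\cdot X|=O(n)$ and $\Re\log Z\le Cn$. The bound on the coefficients follows.
\end{proof}

Symmetry allows us to remove the linear term.

\begin{lemma}\label{L:sym}
Let $\mathcal G$ be a group of signed permutation matrices, and let $P$ be the average of its elements. Let $X$ be uniform on $\{\pm1\}^n$, and let $f$ be a $\mathcal G$-invariant complex function of degree at most $d$. If $\Hs(f)\le c$ and $\norm{P\nabla f}_\infty\le c$ on the cube, then $\E e^{f(X)}\ne0$.
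\end{lemma}

\begin{proof}
Let $\Theta=\{\theta\in\Complexes^n:P\theta=\theta,\ \norm\theta_\infty\le\frac12\}$. For $\theta\in\Theta$, the vector $p=(\tanh\theta_i)_i$ is fixed by $\mathcal G$ and has $\norm p_\infty\le1$. Let $b(\theta)$ be the centring of $(\pi_p,f)$ from Theorem~\ref{T:centring}. By uniqueness of continuation along $zf$, $0\le z\le1$, it is also fixed by $\mathcal G$. Hence $b(\theta)=\av{P\nabla f}$, and \eqref{eq:obs} shows that $b(\theta)\in\Theta$ when $c$ is small. By Brouwer's theorem, $b(\theta)=\theta$ for some $\theta\in\Theta$. At this point $\E e^{f(X)}=Z\prod_i\cosh\theta_i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Lemma~\ref{L:sym} with $\mathcal G=\{\pm I\}$, so that $P=0$. It shows that $\psi(z)=\log\E e^{z(f-\E f)}$ is holomorphic on $|z|\le R=c/\alpha$. We may assume $c\le\frac1{20}$.

Fix such a $z$, and put $g=\Re(zf)$ and $Y=|\nabla g(X)|^2$. By \eqref{eq:ES} with $s=1$ and $t=\frac12$,
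\[
 \Re\psi(z)\le\log\E e^{g-\E g}\le\log\E e^{8Y}.
\]
Changing the sign of $x_j$ decreases $Y$ by at most $4|(\nabla^2g\,\nabla g)_j|$. So $V_+\le16c^2Y$ for the variable $Y$. Using \eqref{eq:ES} with $s=8$ and $t=16c^2$, we get $\log\E e^{8Y}\le8\E Y+\frac12\log\E e^{8Y}$. Therefore $\Re\psi\le16R^2v$, where $v=\E|\nabla f(X)|^2$, and
\[
 |\kappa_r(f(X))|\le32\,r!\,v\,(\alpha/c)^{r-2}\qquad(r\ge2).
\]
Parseval's identity gives $v\le d\sigma^2$, which proves \eqref{eq:cum}. Since $\nabla f(0)=0$, we also have $v\le\alpha^2n$. The terms with $r>m$ thus contribute at most $n(C\alpha)^{m+1}$ to $\psi(1)$ in absolute value, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:alphabet}]
We may assume $\E f(X)=0$. Identify $a\in[q]$ with the basis vector $e_a$. Extend $f$ to a polynomial $g(u_1,\dots,u_n)$ that is affine in each $u_i$, where $u_i\in\Reals^q$ has coordinate sum $1$. The degree of $g$ is at most $d$.

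Fix $a,a'\in[q]$ and a vertex $x\in[q]^n$. Let $\Pi$ be the coordinate projection onto a uniformly random subset of $[n]$, and let $y$ equal $a$ on this subset and $a'$ elsewhere. The matrix of second derivatives of $g$ at $x$, in direction $e_a-e_{x_i}$ in block $i$ and $e_{a'}-e_{x_j}$ in block $j$, equals $4\E[\Pi\,D^2f(x,y)(I-\Pi)]$. Its norm is at most $4\alpha$. Taking differences over $a$ and over $a'$ shows that the Hessian of $g$ has norm $O(\alpha)$ at the vertices, and hence on the product of the simplices. By \eqref{eq:growth}, the same holds whenever all the $u_i$ are $O(1)$.

For $y=(y_1,\dots,y_n)$ with $y_i\in\{\pm1\}^q$, let $\bar y_i$ be the average of the coordinates of $y_i$, and define
\[
 \tilde f(y)=g(u_1,\dots,u_n),\qquad u_i=\tfrac1q\mathbf 1+\tfrac12(y_i-\bar y_i\mathbf 1).
\]
This function is multilinear of degree at most $d$, with $\Hs(\tilde f)=O(\alpha)$. It equals $f(x)$ when $y_i=2e_{x_i}-\mathbf 1$ for all $i$. It is invariant under the given group, which now permutes coordinates within blocks. By transitivity $P$ averages each block, so $P\nabla\tilde f=0$. In particular $\nabla\tilde f(0)=0$, and since $\tilde f(0)=0$ we have $|\tilde f|=O(\alpha n)$.

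Let $\nu^\lambda$ be the product measure whose factor on each block is $1-\lambda$ times the uniform measure on $\{\pm1\}^q$ plus $\lambda$ times the uniform measure on the vectors $2e_a-\mathbf 1$. For complex $|\lambda|\le c$, its density with respect to the uniform measure is $e^U$. Here $U$ is a sum of symmetric functions of single blocks, so it has degree at most $q$, and $\Hs(U)$ and $\norm{\nabla U}_\infty$ are $O(|\lambda|)$. Lemma~\ref{L:sym}, with degree $\max\{d,q\}$, applies to $z\tilde f+U$. It shows that
\[
 0<\Bigl|\int e^{z\tilde f}\,d\nu^\lambda\Bigr|\le e^{Cn}\qquad(|z|\le c/\alpha,\ |\lambda|\le c).
\]
So the $r$th cumulant of $\tilde f$ under $\nu^\lambda$ has modulus at most $r!\,n(C\alpha)^r$ for $|\lambda|\le c$. This cumulant is a polynomial in $\lambda$ of degree at most $dr$. By \eqref{eq:growth}, the same bound holds at $\lambda=1$ with a larger $C$, and there the cumulant equals $\kappa_r(f(X))$. For small $\alpha$ the cumulant series therefore converges on $|z|\le2$, and its exponential is $\E e^{zf(X)}$ by the identity theorem. Summing the tail at $z=1$ gives \eqref{eq:main}.
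\end{proof}

\end{document}
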